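# Double Covers of Given $p$-Rank and the Prym Map

Claude

*Autonomous unpublished manuscript*

## Introduction

Faber and van der Geer [FG, Thm. 6.1] counted the étale double covers of $p$-rank zero of curves of genus $2$ in characteristic $p>2$. In genus $g$ such covers form a locus $V_0(R\mathcal M_g)$ of expected dimension $g-2$, and they showed that it has this dimension for $g\le3$. In this paper we extend the count to genus $3$ for all odd $p$, and the dimension statement to every genus for $p>20g$.

In genus $3$ the count becomes finite once the Prym variety is fixed. For all but finitely many supersingular principally polarized abelian surfaces $A$, we find that the weighted number of étale double covers of $p$-rank zero with Prym variety $A$ equals
$$\tfrac18\,(p^2-1)(p^4-p^3-5p+1).$$

The dimension statement is part of a theorem on arbitrary double covers $C'\to C$, ramified or not. The curves of $p$-rank $\le f$ form a locus of pure codimension $g-f$ in $\mathcal M_g$ [FG, Thm. 2.3]. We show that for $p\ge10\,g(C')+7$ the conditions on the $p$-rank of $C$ and on that of the Prym variety are independent. In the étale case this says that **every** component of the locus where these $p$-ranks are $f$ and $f'$ has dimension
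$$g-2+f+f'.$$

Ozman and Pries [OP] proved that this number is a lower bound, and that it is the dimension of every component when $f'\ge g-2$ (with some exceptions for $p=3$). They found one component of this dimension when $p\ge5$ and $f'\ge g/2-1$. For $p\le19$ one such component is constructed in [CEG] when, roughly, $f\ge2g/3$ and $f'\ge g/3$. Ramified double covers of curves of genus $0$ and $1$ are treated for all odd $p$ in [GP] and [CDG].

These papers argue by degeneration, which is difficult for small $p$-rank because the boundary contains components of excess dimension [FG, §4]. We work at the generic point instead. A drop in the $p$-rank produces a differential that is horizontal for the Gauss–Manin connection in many directions. To two such differentials we apply the adjoint form of Collino and Pirola [CP], and we prove a Castelnuovo–de Franchis statement for it by bounding the genus of a singular model. Over $\mathbb C$, differentials with constant periods were used by Grushevsky and Krichever [GK] to reprove Diaz's bound.

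We do not know whether the bound on $p$ can be dropped. We have no counting formula for $g\ge4$, and we do not decide whether $V_0(R\mathcal M_g)$ has complete components.

The dimension theorem is proved in §§1–3. The formula in genus $3$ is proved in §4, using a local computation carried out in §5.

Throughout, $k$ is an algebraically closed field of characteristic $p>2$, which we may assume to be uncountable. We write $\mathcal R_{g,r}$ for the moduli stack of smooth curves $C'$ of genus $g'\ge2$ with an involution $\iota$ that has $r$ fixed points and a quotient $C$ of genus $g$. The Prym variety $P(C',C)$ has dimension
$$n=g-1+r/2=g'-g.$$
The stack $\mathcal R_{g,r}$ is smooth of dimension $g+2n-1$, with tangent space $H^1(C',T_{C'})^+$. Here and below, signs denote eigenspaces of $\iota$. As in [FG], $R\mathcal M_g$ (resp. $R\widetilde{\mathcal M}_g$) parametrizes smooth curves (resp. curves of compact type) with a point $\eta$ of order $2$ in the Jacobian. So $\mathcal R_{g,0}$ is a gerbe over $R\mathcal M_g$. The Satake compactification of $\mathcal A_g$ is $\mathcal A_g^*$, and the $\lambda_i$ are the Chern classes of the Hodge bundle.

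## §1. Horizontal differentials and the $p$-rank

Let $X$ be an irreducible closed substack of $\mathcal R_{g,r}$. Let $K$ be a separable closure of the function field of a variety étale over $X$, and let $C'\to C$ be the corresponding cover over $K$. Denote by $f$ and $f'$ the $p$-ranks of $C$ and $P(C',C)$.

The $K$-vector space $\mathcal T=\operatorname{Der}_k(K)$ has dimension $\dim X$, and the Kodaira–Spencer map
$$\kappa:\mathcal T\longrightarrow H^1(C',T_{C'})^+$$
is injective. Hence the invariant quadratic differentials that annihilate $\kappa(\mathcal T)$ form a space of dimension $\operatorname{codim}X$.

Put $H=H^1_{dR}(C'/K)$, with Hodge subspace $\mathbb E=H^0(C',\Omega^1)$ and Gauss–Manin connection $\nabla$. The absolute Frobenius induces a $p$-linear map $\Phi:H\to H$. Its values are horizontal, and its linearization $H^{(p)}\to H$ has kernel $\mathbb E^{(p)}$. Let $U$ be the span of $\Phi^i(H)$ for $i\gg0$. It is stable under $\nabla$, and $\dim U^+=f$, $\dim U^-=f'$. We define $k$-vector spaces
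$$\Lambda^\pm=\{\omega\in\mathbb E^\pm:\ \nabla_D\omega\in U\text{ for all }D\in\mathcal T\}.$$

The following lemma uses the last step of the filtration by images of Frobenius (cf. the canonical filtration of [O2]).

**(1.1) Lemma.** *Let $e\in\operatorname{End}(J(C'))\otimes\mathbb Z_{(p)}$ be an idempotent whose image is a non-ordinary abelian subvariety. Then there is a nonzero $\omega\in e\mathbb E$ with $\nabla_D\omega\in U$ for all $D\in\mathcal T$.*

*Proof.* The span of $\Phi(eH)$ has the dimension of the subvariety, while $\dim eU$ is its $p$-rank. So there are $i\ge1$ and $h\in\Phi^i(eH)$ with $h\notin U$ and $\Phi(h)\in U$. Since $\Phi(U)$ spans $U$, we have $h\otimes1\in(U+\mathbb E)^{(p)}$, hence $h\in U+\mathbb E$. Write $h=u+\omega$ with $u\in eU$ and $\omega\in e\mathbb E$. Then $\omega\ne0$, and $\nabla_D\omega=-\nabla_Du\in U$ because $h$ is horizontal. ∎

**(1.2) Proposition.** *We have $\operatorname{codim}X\ge\max(g-f,\,n-f')$.*

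*Proof.* Suppose $f'<n$. Lemma 1.1 with $e=(1-\iota)/2$ gives $0\ne\omega\in\Lambda^-$. The forms $\beta\in\mathbb E^-$ orthogonal to $U^-$ form a space of dimension at least $n-f'$, and for these
$$\langle\kappa(D),\omega\beta\rangle=\pm\langle\nabla_D\omega,\beta\rangle=0.$$
So $\operatorname{codim}X\ge n-f'$. The other eigenspace is treated in the same way. ∎

## §2. Pairs of horizontal differentials

A *lift* of $D\in\mathcal T$ is a derivation $\delta$ of the function field $K(C')$ that extends $D$. It acts on rational differentials by $\delta(a\,db)=\delta(a)\,db+a\,d\delta(b)$. Two lifts differ by a rational vector field $v$, which acts by $\alpha\mapsto d\langle v,\alpha\rangle$.

Choose regular lifts $\delta_i$ on the members of an affine open cover. Then $\kappa(D)$ is the class of $(\delta_i-\delta_j)$. For $\omega\in\mathbb E$, the class $\nabla_D\omega$ is represented by the Čech–de Rham cocycle $(\delta_i\omega,\langle\delta_i-\delta_j,\omega\rangle)$; see [KO].

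Suppose that $\omega\neq0$ and $\nabla_D\omega=0$. There are then regular functions $\psi_i$ with $\delta_i\omega=d\psi_i$ and $\langle\delta_i-\delta_j,\omega\rangle=\psi_i-\psi_j$. The lift $\delta=\delta_i-\psi_i/\omega$ is independent of $i$. It kills $\omega$, and the functions $\langle\delta-\delta_i,\omega\rangle$ are regular. We call a lift with these two properties *adapted to $\omega$*. It is unique up to adding a $K$-multiple of the vector field $1/\omega$.

**(2.1) Proposition.** *Assume $p\ge10g'+7$. Let $\omega\in\mathbb E^+$ and $\omega'\in\mathbb E^-$ be nonzero, and suppose that*
$$\mathcal T_1=\{D\in\mathcal T:\ \nabla_D\omega=\nabla_D\omega'=0\}$$
*has dimension at least $n$. Then there is a morphism $\pi:C'\to C_0'$ of smooth curves over $K$, of degree $d$ with $1<d<p$, such that $\iota$ descends to $C_0'$ and both forms are pulled back from regular forms on $C_0'$.*

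*Proof.* **Step 1. The adjoint form.** Put $\partial=1/\omega$ and $h=\omega'/\omega$. Let $\mathfrak a$ be the space of lifts of elements of $\mathcal T_1$ that are adapted to $\omega$ and commute with $\iota$. By averaging, $\mathfrak a\to\mathcal T_1$ is surjective. Its kernel is $K\partial$, so $\dim\mathfrak a\ge n+1$. As $1/\omega'$ is anti-invariant, each $D\in\mathcal T_1$ has exactly one lift $\delta'$ that is adapted to $\omega'$ and commutes with $\iota$.

For $\delta\in\mathfrak a$ lying over $D$ we put
$$Q(\delta)=\langle\delta'-\delta,\omega'\rangle\,\omega=\langle\delta'-\delta_i,\omega'\rangle\,\omega-\langle\delta-\delta_i,\omega\rangle\,\omega'.\tag{1}$$
This defines a linear map $Q:\mathfrak a\to\mathbb E^-$ with $Q(\partial)=-\omega'$. From $\delta(h)\,\omega=\delta\omega'=(\delta-\delta')\omega'$ we get
$$\delta(h)=-\partial\big(Q(\delta)/\omega\big).\tag{2}$$
Let $W$ be the image of $Q$, let $w=\dim W$, and let $\mathfrak a_0$ be the kernel. Then $1\le w\le n$. The elements of $\mathfrak a_0$ are adapted to both forms.

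**Step 2. The poles of $\mathfrak a_0$.** An element $\delta\in\mathfrak a$ is regular outside the zeros of $\omega$. These zeros are $K$-rational, because $2g'-2<p$ and $K$ is separably closed. At a point $x$ where $\omega$ has order $m-1$, choose a formal parameter $z$ with
$$\omega=(z^{m-1}+O(z^{p-1}))\,dz.$$
Let $D_z$ be the extension of $D$ to $K((z))$ that acts on the coefficients. Then $\delta=D_z-\psi\partial$ with $\psi\in K[[z]]$ and $d\psi=D_z\omega$, so that
$$\psi=c+O(z^p),\qquad c\in K.$$
Thus $\delta$ has a pole at $x$ exactly when $m\ge2$ and $c\ne0$, and the pole then has order $m-1$.

Let $S$ be the set of points where some element of $\mathfrak a_0$ has a pole. Applying the above also to $\omega'$, we see that at $x\in S$ both forms have the same order $m_x-1\ge1$. At a fixed point of $\iota$ their orders have different parity. So $S$ consists of $b$ pairs of conjugate points.

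An element of $\mathfrak a_0$ without poles has $\kappa(D)=0$. It therefore lies in $K\partial\cap\mathfrak a_0=0$. Hence the constants $c$, one for each pair, embed $\mathfrak a_0$ in $K^b$. This gives $w+b\ge n+1$ and $b\ge1$. Since $g\le n+1$, we obtain
$$g'-1\le2n\le2(w+b-1).\tag{3}$$

**Step 3. Expansions at the poles.** Fix $x\in S$, put $m=m_x$, and consider the rings
$$O_j=K[[z^m]]+z^jK[[z]].$$
We have $\partial=z^{1-m}(1+O(z^{p-m}))\,d/dz$, so $\partial O_j\subset O_{j-m}$ for $m\le j\le p$. Suppose on the other hand that $q\in K[[z]]$ is not in $O_p$. If $j<p$ is the least exponent in $q$ not divisible by $m$, then $j-m$ is the least such exponent in $\partial q$.

We claim that
$$\beta/\omega\in O_p\quad\text{for all }\beta\in W.\tag{4}$$
First take $\delta\in\mathfrak a_0$ with a pole at $x$. By (2) we have $D_zh=\psi\,\partial h$, with $c\neq0$. If $h\notin O_p$ and $j$ is as above, the right side contains $z^{j-m}$ and the left side does not. So $h\in O_p$.

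Now let $\delta\in\mathfrak a$ be arbitrary. The function $q=Q(\delta)/\omega$ is regular at $x$ by (1), and $\partial q=\psi\,\partial h-D_zh\in O_{p-m}$ by (2). This proves (4).

**Step 4. A function of small degree.** If $w=1$, put $\varphi=h$ and $e_x=0$ for $x\in S$. By (3) the degree of $\varphi$ is at most $2g'-2-2b\le2b$.

If $w\ge2$, fix $x_0\in S$. The orders at $x_0$ of the nonzero elements of $W/\omega$ are less than $p$, so by (4) they are $w$ distinct multiples of $m_{x_0}$. Hence $W/\omega$ has a two-dimensional subspace whose elements vanish to order at least $2(w-2)$ at $x_0$, and so also at $\iota x_0$. Let $e_x$ be the least order of an element of this subspace at $x\in S$. Choose a basis $q_1,q_2$ such that $q_2$ has order $e_x$ at every $x\in S$, and put $\varphi=q_1/q_2$. By (3) its degree is at most
$$2g'-2-2b-4(w-2)\le2b+4.$$

In both cases $\varphi$ is nonconstant, $\iota\varphi=\pm\varphi$, and its degree $N$ satisfies $N\le2b+4$ and $N\le 2g'-2<p$. Moreover,
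$$\varphi\in O_{p-e_x}\ \text{ at each }x\in S,\qquad\sum_{x\in S}(e_x+m_x-1)\le2g'-2.\tag{5}$$

**Step 5. The genus of a singular model.** Consider the $\iota$-stable subfield
$$L=K(\varphi,\ \omega/d\varphi,\ \omega'/d\varphi)$$
of $K(C')$. If it is a proper subfield, it defines the required morphism. Indeed, the curve $C_0'$ is smooth because $C'$ is, and the forms on it are regular because they equal $\pi_*\omega/d$ and $\pi_*\omega'/d$.

Suppose that $L=K(C')$. For general $a\in k$ the function
$$y=\frac{d\varphi}{\omega+a\omega'}=\frac{\partial\varphi}{1+ah}$$
generates $K(C')$ over $K(\varphi)$, and at each $x\in S$ it lies in $O_{j_x}$ with $j_x=p-e_x-m_x$.

As a rational section of $\varphi^*T_{\mathbb P^1}$, it has poles only at zeros of $\omega+a\omega'$ outside $S$. Its polar divisor therefore has degree $M\le2g'-2-2b$. So $(\varphi,y)$ maps $C'$ birationally onto a curve $\Gamma$ in the Hirzebruch surface $\mathbb F_2$ that meets a fibre $N$ times and the negative section $M$ times. Adjunction gives
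$$p_a(\Gamma)=(N-1)(N+M-1)\le(2b+3)(2g'+1)\le5b\,(2g'+1).$$

The local ring of $\Gamma$ at the image of $x\in S$ maps into $O_{j_x}$, which has codimension at least $(j_x-1)/2$ in $K[[z]]$. With (5) this gives
$$p_a(\Gamma)\ge g'+\tfrac12\sum_{x\in S}(j_x-1)\ge b(p-2)+1.$$
Hence $p<10g'+7$, contrary to assumption. ∎

## §3. Subvarieties of the moduli space of double covers defined by the $p$-ranks

For $0\le f\le g$ and $0\le f'\le n$, let $V_{f,f'}\subset\mathcal R_{g,r}$ be the closed locus where $C$ has $p$-rank $\le f$ and $P(C',C)$ has $p$-rank $\le f'$.

**(3.1) Theorem.** *If $p\ge10g'+7$, every component of $V_{f,f'}$ has codimension $(g-f)+(n-f')$, that is, dimension $n-1+f+f'$. If $f=g$ or $f'=n$, this holds for all odd $p$.*

*Proof.* In an abelian scheme over an irreducible base, the locus where the $p$-rank drops is empty or pure of codimension $1$ [O1, 1.6]. Applying this successively to the Jacobian and to the Prym variety shows that every component has at most the stated codimension (cf. [OP, Prop. 5.2]). The last assertion now follows from Proposition 1.2.

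For the first assertion it suffices to prove that an irreducible $X$ with generic $p$-ranks $f$ and $f'$ satisfies
$$\operatorname{codim}X\ge(g-f)+(n-f').\tag{6}$$
We use induction on $g'$, for all $(g,r)$ at once. By Proposition 1.2 we may assume $f<g$ and $f'<n$, so that $\Lambda^+$ and $\Lambda^-$ are nonzero.

The ring $\operatorname{End}(J(C'))\otimes\mathbb Z_{(p)}$ is countable and $k$ is not. So we can choose $\omega\in\Lambda^+$ such that every element of this ring that kills $\omega$ kills $\Lambda^+$. Choose $\omega'\in\Lambda^-$ likewise.

The space $\mathcal T_1$ is the kernel of a linear map $\mathcal T\to U^+\oplus U^-$. Therefore $\dim X\le\dim\mathcal T_1+f+f'$, and (6) holds if $\dim\mathcal T_1\le n-1$.

Otherwise Proposition 2.1 gives a morphism $\pi:C'\to C_0'$. The curve $C'_0$ carries a nonzero invariant form and a nonzero anti-invariant form. So its involution is nontrivial and $2\le g(C_0')<g'$. Denote its invariants by $g_0,r_0,n_0,f_0,f_0'$.

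The idempotent $e=1-\pi^*\pi_*/d$ commutes with $\iota$ and kills $\omega$ and $\omega'$. Hence it kills $\Lambda^\pm$. By Lemma 1.1 the images of $e(1\pm\iota)/2$ are ordinary, and so
$$g_0-f_0=g-f,\qquad n_0-f_0'=n-f'.$$

Let $X_0\subset\mathcal R_{g_0,r_0}$ be the closure of the moduli point of $C_0'$. The Kodaira–Spencer map $\kappa_0:\mathcal T\to H^1(C_0',T_{C_0'})^+$ has rank at most $\dim X_0$. By induction, the invariant quadratic differentials $q$ on $C'_0$ that annihilate its image form a space of dimension at least $(g-f)+(n-f')$.

The classes $\kappa(D)$ and $\kappa_0(D)$ have the same image in $H^1(C',\pi^*T_{C_0'})$. Therefore
$$\langle\kappa(D),\pi^*q\rangle=d\,\langle\kappa_0(D),q\rangle=0.$$
Since $\pi^*$ is injective, (6) follows. ∎

**(3.2) Corollary.** *For $p\ge20g-3$ the locus $V_0(R\mathcal M_g)$ is pure of dimension $g-2$. If moreover $g\ge3$, it has a noncomplete component.*

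*Proof.* The first statement is the case $r=f=f'=0$. By [FG, Prop. 4.3], a result of Oort, $V_0(R\mathcal M_g)$ has a noncomplete component as soon as $V_0(R\mathcal M_{g-1})$ is nonempty of dimension $g-3$. Since $V_0(R\mathcal M_2)$ is nonempty for $p\ge5$ [FG, Thm. 6.1], the second statement follows by induction. ∎

For $g=3,4,5$ the second statement is contained in [FG, Cor. 4.4].

## §4. The number of $p$-rank zero étale double covers of genus $3$ curves

From now on $p$ is any odd prime. Let $A$ be a supersingular principally polarized abelian surface with $a$-number $1$. It is the Jacobian of a smooth curve $B$, which up to scalars has a unique nonzero exact regular differential. We call $A$ *general* if this differential has two distinct zeros and $\operatorname{Aut}(A)=\{\pm1\}$.

**(4.1) Lemma.** *All but finitely many points of the curve $V_0(\mathcal A_2)$ are general.*

*Proof.* The points with $a$-number $2$ are finite in number. With finitely many exceptions, a curve of genus $2$ with extra automorphisms is bielliptic [I], and a supersingular bielliptic curve has $a$-number $2$.

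Consider the generic curve of a component of $V_0(\mathcal M_2)$. The proof of Lemma 1.1 and the construction of adapted lifts do not use the involution. Here $U=0$, so we obtain a horizontal exact form $\omega$ and, for $D\ne0$, an adapted lift $\delta$.

Suppose $\omega$ has a double zero. It is a Weierstrass point, hence $K$-rational. Near it $\delta=D_z-\psi/\omega$ with $d\psi=D_z\omega=O(z^2)\,dz$, so $\psi=c+O(z^3)$. Then $\delta+c/\omega$ is regular everywhere and $\kappa(D)=0$, a contradiction. ∎

Let $R\mathcal A_3$ be the moduli space of principally polarized abelian threefolds with a point of order $2$.

**(4.2) Lemma.** *The Prym map $P:R\widetilde{\mathcal M}_3\to\mathcal A_2^*$ factors through a morphism $\overline P:R\mathcal A_3\to\mathcal A_2^*$ with $\overline P^*\lambda_1=\lambda_1$.*

*Proof.* On coarse spaces the Torelli map $R\widetilde{\mathcal M}_3\to R\mathcal A_3$ is proper and birational, with normal target. So its fibres are connected and the direct image of the structure sheaf is the structure sheaf. We have $P^*\lambda_1=\lambda_1$ by [FG, Cor. 3.2], and $\lambda_1$ is ample on $\mathcal A_2^*$. Hence $P$ is constant on the fibres and descends. ∎

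**(4.3) Theorem.** *Let $A$ be a general supersingular principally polarized abelian surface. Then*
$$\sum_{(C',C)}\frac{m(C',C)}{|\operatorname{Aut}(C',C)|}=\frac18\,(p^2-1)(p^4-p^3-5p+1),$$
*where the sum is over the étale double covers $C'$ of $p$-rank zero of smooth curves $C$ of genus $3$ with $P(C',C)\cong A$. Here $m(C',C)\ge1$ is the intersection multiplicity, in the universal deformation space of $C$, of the reduced $p$-rank zero locus with the fibre of $P$. The group $\operatorname{Aut}(C',C)$ consists of the automorphisms of $C$ that fix $\eta$.*

*Proof.* We use the following facts from [G]. The locus $V_0(\mathcal A_g)$ is complete of codimension $g$, with class $(p-1)\cdots(p^g-1)\lambda_g$. On toroidal compactifications of the stacks $\mathcal A_2$ and $\mathcal A_3$ one has
$$\lambda_1^3=2\lambda_1\lambda_2=\frac1{2880}\quad(g=2),\qquad\lambda_1^3\lambda_3=\frac1{1451520}\quad(g=3).$$

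Let $Z$ be the inverse image of $V_0(\mathcal A_3)$ under the étale map $R\mathcal A_3\to\mathcal A_3$ of degree $63$. It is a complete threefold, and by Lemma 4.2 its coarse space is finite over $\mathcal A_2^*$. On the coarse space $\mathcal A_2^*$ we have $\lambda_1^3=1/1440$, and $A$ is a smooth point of it. If $\mu(J,\eta)$ denotes the local degree of $\overline P|_Z$ in the universal deformation space of $J$, we find
$$\sum_{\overline P(J,\eta)=A}\frac{2\mu(J,\eta)}{|\operatorname{Aut}(J,\eta)|}=\frac{2\cdot63\cdot1440}{1451520}\prod_{i=1}^3(p^i-1)=\frac18\prod_{i=1}^3(p^i-1).\tag{7}$$

Suppose that $J=J(C)$ with $C$ smooth. If $C$ is not hyperelliptic, the deformation spaces of $C$ and $J$ agree and $|\operatorname{Aut}(J,\eta)|=2|\operatorname{Aut}(C',C)|$.

If $C$ is hyperelliptic, the groups agree, and the Torelli map of deformation spaces is a double cover ramified along the hyperelliptic divisor [OS]. This divisor contains no component of the $p$-rank zero locus [FG, Lemma 2.6], so $m=2\mu$. In both cases the term in (7) equals $m(C',C)/|\operatorname{Aut}(C',C)|$.

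Suppose that $J=J(C)$ with $C$ reducible. Then $\eta$ is supported on a single component, since otherwise the Prym variety has a toric part. As $A$ is not a product of elliptic curves, this component is an elliptic curve $E$ and the rest of $C$ is $B$. Thus $J=E\times A$, with $E$ supersingular and $\eta\in E[2]$.

Proposition 5.4 below shows that $\mu=4p(p+1)$ at these points. By Deuring's mass formula they contribute
$$4p(p+1)\cdot3\cdot\frac{p-1}{24}=\frac12\,p(p^2-1)$$
to (7). What remains is $\frac18(p^2-1)\big((p-1)(p^3-1)-4p\big)$, as asserted. ∎

For $p=3$ and $p=5$ the numbers are $40$ and $1428$.

**(4.4) Corollary.** *Give each component of the curve $V_0(R\mathcal M_3)$ its multiplicity in the intersection of the locus where $C$ has $p$-rank zero with $P^*V_0(\mathcal A_2)$. The degree of $\lambda_1$ on the closure of this cycle in the stack $R\widetilde{\mathcal M}_3$ is*
$$\frac1{23040}\,(p-1)(p^2-1)^2(p^4-p^3-5p+1).$$

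*Proof.* By the theorem and the associativity of intersection products, the cycle has degree $\frac18(p^2-1)(p^4-p^3-5p+1)$ over each component of the coarse curve $V_0(\mathcal A_2)$. On that curve $\lambda_1$ has degree $(p-1)(p^2-1)/2880$. ∎

## §5. The Prym map near a product

Let $A=J(B)$ be general, let $E$ be supersingular, and let $\eta\in E[2]$ be nonzero. There is a symplectic basis $\xi_0,\xi_1,\xi_2,\omega_0,\omega_1,\omega_2$ of $H^1_{dR}(E\times A)$ in which the index $0$ belongs to $E$, the $\omega_i$ are regular forms, and
$$\Phi\xi_0=\omega_0,\qquad\Phi\xi_1=\xi_2,\qquad\Phi\xi_2=\omega_1.$$
To find it, take $\xi_1\in H^1_{dR}(A)$ with $\Phi^2\xi_1\ne0$. Modify it by a regular form so that it is orthogonal to $\Phi\xi_1$, and then rescale $\xi_0$ and $\xi_1$.

We use the description of deformations by displays ([NO], [O3]). The universal principally polarized deformation has base ring $k[[\tau_{ij}]]$, with $\tau_{ij}=\tau_{ji}$ and $0\le i,j\le2$. The basis extends so that the $\omega_i$ span the Hodge bundle and
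$$\Phi\xi_0=\omega_0+\sum_j\tau_{0j}\xi_j,\qquad\Phi\xi_1=\xi_2,\qquad\Phi\xi_2=\omega_1+\sum_j\tau_{1j}\xi_j.\tag{8}$$
At the origin, Kodaira–Spencer identifies $d\tau_{ij}$ with $\omega_i\omega_j$ up to a nonzero constant. The automorphism $\sigma=(-1,1)$ changes the signs of $\xi_0,\omega_0,\tau_{01},\tau_{02}$ and fixes the other basis vectors and coordinates. The products are given by $\tau_{01}=\tau_{02}=0$.

Let $\tau'_{11},\tau'_{12},\tau'_{22}$ be the analogous coordinates for $A$. Since $\operatorname{Aut}(A)=\{\pm1\}$, they are coordinates on the coarse space. We view them through $\overline P$ as power series in the $\tau_{ij}$. They are $\sigma$-invariant and agree with $\tau_{11},\tau_{12},\tau_{22}$ on the products. Hence
$$\tau'_{ij}-\tau_{ij}\in(\tau_{01},\tau_{02})^2.\tag{9}$$

**(5.1) Lemma.** *The normalization of the $p$-rank zero locus is $\operatorname{Spf}k[[\rho,\zeta,\tau_{22}]]$, with*
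$$\tau_{00}=\rho\zeta,\quad\tau_{01}=-\rho^{p+1}\zeta,\quad\tau_{02}=\zeta+\rho^{p^2},\quad\tau_{11}=\rho^{2p+1}\zeta,\quad\tau_{12}=-\rho^p\zeta.$$

*Proof.* By (8), the $p$-linear Frobenius $F$ on $H^1(O)$ sends the three basis vectors to
$$(\tau_{00},\tau_{01},\tau_{02}),\qquad(0,0,1),\qquad(\tau_{01},\tau_{11},\tau_{12}).$$
We determine when it is nilpotent, for values of the $\tau_{ij}$ in an algebraically closed field. If $F$ is nilpotent of rank $1$, then $\tau_{00}=\tau_{01}=\tau_{11}=\tau_{12}=0$. This is the case $\rho=0$.

If $F$ is nilpotent of rank $2$, its kernel is spanned by a vector $\xi$ in its image. The last coordinate of $\xi$ is nonzero. Indeed, otherwise its first coordinate is nonzero and $\tau_{00}=\tau_{01}=0$, so that $\xi$ is not in the image.

Write $\xi=(\rho,\rho_1,1)$. The equation $F\xi=0$ shows that the image is the plane of vectors $(c_0,c_1,c_2)$ with $\rho^pc_0+c_1=0$. So $\rho_1=-\rho^{p+1}$. Nilpotency then means that $F(1,-\rho^p,0)=\zeta\xi$ for some $\zeta$. Together with $F\xi=0$ this gives the formulas. Conversely, the formulas define a nilpotent $F$.

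The parametrization is finite, since $\rho^{p^2+1}-\tau_{02}\rho+\tau_{00}=0$. It is birational onto its image, since $\rho=\tau_{01}/\tau_{12}$. Only the origin maps to the origin. ∎

We write $V$ for the Cartier operator, viewed as a linear map to forms on the Frobenius twist. The twist of a form $\alpha$ is denoted by $\alpha^{(p)}$.

**(5.2) Lemma.** *Let $B$ be a curve of genus $2$, $p$-rank $0$ and $a$-number $1$ over an algebraically closed field, and let $y$ be a simple zero of its exact form $\omega_1$. Let $\theta$ be a form that is regular outside $y$ and has at most a triple pole at $y$. Then $V\theta$ is regular, and it is a multiple of $\omega_1^{(p)}$ if and only if the pole has order at most $2$.*

*Proof.* Regularity is clear, since $\theta$ has no residue and $p\ge3$. Write $\omega_1=du$ with $u$ a rational function vanishing at $y$, necessarily to order $2$. At each $x\ne y$ write $u=u_x+g_x^p$ with $u_x$ regular.

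The polar parts of the $g_x$ define a class $\xi\in H^1(B,O)$, which is nonzero because $\omega_1\ne0$. The residue theorem gives
$$\langle\xi^{(p)},V\theta\rangle=\sum_{x\ne y}\operatorname{Res}_x(g_x^p\,\theta)=-\operatorname{Res}_y(u\theta).$$
Taking $\theta$ regular shows that the line orthogonal to $\xi^{(p)}$ is the image of $V$ on regular forms. That line is spanned by $\omega_1^{(p)}$, and the lemma follows. ∎

**(5.3) Proposition.** *Modulo the ideal $I=(\tau_{01},\tau_{11},\tau_{12})$, the series $\tau'_{11}$ is a unit times $\tau_{02}^4$, and $\tau'_{12}$ is divisible by $\tau_{02}^4$.*

*Proof.* Put $t=\tau_{02}$ and $R=k[[\tau_{ij}]]/I=k[[\tau_{00},\tau_{22},t]]$.

**Step 1. A family of curves.** Glue $E$ to $B$ at a zero $y$ of $\omega_1$. On the deformation space of this stable curve, $\sigma$ acts as a reflection in the boundary divisor. Let $t_0$ be an anti-invariant equation of that divisor. Then $\tau_{0j}=t_0h_j$ for $j=1,2$, with $h_j$ invariant.

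Recall that the first-order smoothing of a separating node pairs a form on one component with a form on the other by the product of their values at the node. So if only $y$ is moved, $(h_1,h_2)$ is a nonzero multiple of $(\omega_1(y),\omega_2(y))$. Since $y$ is a simple zero of $\omega_1$, the function $h_2$ is a unit, and $\tau_{00},\tau_{11},\tau_{12},\tau_{22},h_1,t$ are coordinates.

Setting $h_1=\tau_{11}=\tau_{12}=0$ gives a $\sigma$-equivariant stable curve $C$ over $R$ whose Jacobian is the given deformation. Its node has equation $zw=t$, with $z$ a parameter on $B$ and $w$ a parameter on $E$.

We keep the names $E$, $B$, $y$ for the components and the node over $R/tR$. Then $E$ is generically ordinary, $B$ has $p$-rank $0$ and $a$-number $1$, and $y$ is not a Weierstrass point. The form $\omega_0$ vanishes on $B$, and $\omega_1,\omega_2$ vanish on $E$.

By (8) we have $\omega_1=\Phi\xi_2$ over $R$. So $\omega_1$ is horizontal, $V\omega_1=0$, and $V$ maps the Hodge bundle into the span of $\omega_0^{(p)}$ and $\omega_1^{(p)}$. At $t=0$ the equation $\langle\nabla_{\partial/\partial t}\,\omega_1,\omega_0\rangle=0$ shows that $\omega_1|_B$ vanishes at $y$ over all of $R/tR$.

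**Step 2. Comparison with Prym forms.** The Prym forms are the sections of $\omega_{C/R}\otimes\eta$. They vanish on $E$, and modulo $t$ they restrict isomorphically to the regular forms on $B$. The double cover splits over the formal neighbourhood of $B$, and there we regard them as ordinary forms.

Expand a section $\alpha$ of $\omega_{C/R}$ on this neighbourhood at the node:
$$\alpha=\sum_{i\in\mathbb Z}a_iz^i\,\frac{dz}z=-\sum_{i\in\mathbb Z}a_it^iw^{-i}\,\frac{dw}w,\qquad a_i\in R.$$
We say that $\alpha$ has order $\ge j$ along a component if it is divisible by $t^j$ there, away from the node. We use two rules.

(a) If $\alpha$ has order $\ge j$ along $E$, then $a_{-i}\in t^{i+j}R$ for $i\ge0$.

(b) If $a_1=a_2=0$ and $a_i\in t^jR$ for all $i<0$, then $\alpha$ has order $\ge j$ along $B$. In particular $a_0\in t^jR$.

Rule (a) is read off from the expansion. For (b), a leading term of lower order would be a form on $B$ with at most a simple pole at $y$. It would be regular, with a double zero at $y$, and hence zero.

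To each $\gamma_0\in R\omega_1+R\omega_2$ corresponds a unique Prym form $\gamma$ with the same $a_1$ and $a_2$, and every Prym form arises in this way. By (a) with $j=1$ and (b), we have along $B$
$$\gamma-\gamma_0\equiv t^2\theta\pmod{t^3},\tag{10}$$
where $\theta$ has at most a double pole at $y$.

Let $\omega_1',\omega_2'$ be the basis of the Prym forms that comes from the universal deformation of $A$. Let $\ell(\gamma)$ be the coefficient of $(\omega_2')^{(p)}$ in $V\gamma$. Since $V$ is dual to Frobenius, $\ell(\omega_j')=\pm\tau'_{1j}$.

Along $B$ we have $\omega_0\equiv0$ and $\omega_1\equiv\pm\omega_1'$ modulo $t$, so the twists of these forms satisfy the same congruences modulo $t^p$. Thus $V\gamma_0$ is a multiple of $(\omega_1')^{(p)}$ modulo $t^3$. By Lemma 5.2, applied at the generic point of $R/tR$, so is $t^2V\theta$. Hence $\ell(\gamma)\in t^3R$ for all $\gamma$. As $\tau'_{12}$ is even in $t$, it is divisible by $t^4$.

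**Step 3. The term of order four.** Take $\gamma_0=\omega_1$, call the corresponding Prym form $\beta$, and put $\varepsilon=\beta-\omega_1$.

Since $\omega_1|_B$ vanishes at $y$, the form $(\omega_1/t)|_E$ has at most a simple pole, so it is regular. It is killed by $V$ and $E$ is generically ordinary, so it is zero.

We have $a_1(\varepsilon)=a_2(\varepsilon)=0$, and $a_0(\varepsilon)\in t^2R$ by (10). Hence $(\beta/t)|_E$ has no pole either, and it vanishes because $H^0(E,\eta)=0$. So $\varepsilon$ has order $\ge2$ along $E$, and the two rules give $a_0(\varepsilon)\in t^3R$. It follows that $(\omega_1/t^2)|_E$ and $(\beta/t^2)|_E$ have the same polar part. This is a triple pole with unit leading coefficient.

Write $E$ as $Y^2=X(X^2+aX+b)$, with $\eta$ given by the point $(0,0)$. Then $a^2-4b$ is a unit. The double cover is
$$v^2=s^4+as^2+b,\qquad X=s^2,\quad Y=sv,$$
with involution $(s,v)\mapsto(-s,-v)$. The form $(\omega_1/t^2)|_E$ is $\sigma$-invariant, so it equals $c\,dX$ for a unit $c$.

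On the chosen sheet over the origin, $1/s$ is a parameter. After a choice of the sign of $v$ we have there
$$v-s^2=\frac a2+\frac{4b-a^2}{8s^2}+O(s^{-4}).$$
So $c\,dv$ is the unique anti-invariant form with the same polar part as $c\,dX$, and it equals $(\beta/t^2)|_E$. Therefore
$$(\varepsilon/t^2)|_E=c\,d(v-s^2),$$
which has a simple zero at the origin with unit leading coefficient.

This means that $a_{-1}(\varepsilon)\in t^4R$ and that $a_{-2}(\varepsilon)$ is a unit times $t^4$. By (a) we have $a_{-i}(\varepsilon)\in t^5R$ for $i\ge3$. By (b), $\varepsilon$ has order $4$ along $B$, and its leading term has a triple pole at $y$ with unit coefficient.

As $V\beta=V\varepsilon$, Lemma 5.2 at the closed point shows that $\ell(\beta)$ is a unit times $t^4$. Finally, $\beta\equiv\pm\omega_1'$ modulo the maximal ideal and $\ell(\omega_2')\in t^4R$. So $\tau'_{11}$ is a unit times $t^4$. ∎

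**(5.4) Proposition.** *The restriction of $\overline P$ to the $p$-rank zero locus has local degree $4p(p+1)$ at $(E\times A,\eta)$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $k[[\tau_{ij}]]$. We have $I\cap\mathfrak m^2=\mathfrak mI$, so (9) and Proposition 5.3 give
$$\tau'_{11}\equiv\tau_{11}+u_1\tau_{02}^4,\qquad\tau'_{12}\equiv\tau_{12}+u_2\tau_{02}^4\pmod{\mathfrak mI},$$
with $u_1$ a unit.

Pull back to the normalization of Lemma 5.1. There $I$ is generated by $\tau_{12}=-\rho^p\zeta$, and $\tau_{11}=-\rho^{p+1}\tau_{12}$. By Nakayama's lemma
$$(\tau'_{11},\tau'_{12})=(\tau_{12},\tau_{02}^4).$$
By (9), the functions $\rho,\zeta,\tau'_{22}$ are coordinates. The local degree is therefore
$$\dim_k\,k[[\rho,\zeta]]\big/\big(\rho^p\zeta,\ (\zeta+\rho^{p^2})^4\big)=4(p+p^2).\qquad∎$$
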